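\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\w}{\omega}
\newcommand{\Xpos}{X^{\uparrow}}
\newcommand{\Xneg}{X^{\downarrow}}
\newcommand{\Yg}{\underleftarrow{Y}}
\newcommand{\Yd}{\underrightarrow{Y}}
\newcommand{\law}{\overset{(law)}{=}}
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newcommand{\dem}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{\bf A THREE-BLOCK PROOF OF WILLIAMS'\\
TIME REVERSAL FOR REAL L\'EVY PROCESSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real L\'evy process that enters both open half-lines immediately
and does not drift to $-\infty$. Duquesne's extension of Williams' time
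reversal theorem relates $X$, up to its first passage above a level, to the
process conditioned to stay positive, split at its last passage below that
level. We prove this theorem by cutting a finite list of increments into
blocks and exchanging two of them. The argument needs no local time and no
excursion measure. It covers continuous passage and passage by a jump
together, at every level. Short derivations of Bismut's decomposition and of
the second Williams' decomposition are included.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Soit $X$ un processus de L\'evy r\'eel qui visite imm\'ediatement les deux
demi-droites ouvertes et ne d\'erive pas vers $-\infty$. Nous d\'emontrons le
th\'eor\`eme de retournement de Williams, sous la forme g\'en\'erale due \`a
Duquesne, en \'echangeant deux blocs d'une suite finie d'accroissements. La
preuve n'utilise ni temps local ni mesure d'excursion, et traite ensemble le
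passage continu et le passage par un saut.
\end{abstract}

\section{Introduction}

Let $(X_t)_{t\geq0}$ be a real L\'evy process, with running supremum $S$ and
running infimum $I$, and let $\Xpos$ be its version conditioned to stay
positive. Suppose that $0$ is regular for both open half-lines and that $X$
does not drift to $-\infty$. For a level $x>0$, put
\[
\tau=\inf\{s:\ X_s>x\},\qquad
g=\sup\{s<\tau:\ X_s=S_s\},\qquad
\sigma=\sup\{s:\ \Xpos_s\leq x\}.
\]

When $X$ is a Brownian motion, $\Xpos$ is a three-dimensional Bessel process,
and Williams \cite{Wi} proved that reversing $X$ at $\tau$ produces $\Xpos$
stopped at $\sigma$. The same holds whenever $X$ has no positive jumps (see
Bertoin \cite{Be}, Theorem VII.18). The general case is the main result of
Duquesne \cite{Du}, Theorems 4.1 and 4.2. We restate these two theorems in
Section 4.1 under the same numbers. Both can be read from one identity, our
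Theorem \ref{infinite}:
\begin{quote}
\it Reverse $X$ on $[0,g]$, reverse it separately on $[g,\tau]$, and continue
with an independent copy of $\Xpos$. The resulting path is distributed as
$\Xpos$.
\end{quote}

Duquesne's proof starts from the representation of $\Xpos$ in which every
excursion of $X$ under its supremum is reversed (see Tanaka \cite{Ta}, Bertoin
\cite{Be91} and Doney \cite{Do}). He deduces a reversal identity at inverse
local times and applies the compensation formula for excursions when
$X_\tau>x$. When $X_\tau=x$, a change of variables gives the result for almost
every $x$, and a further argument removes the exceptional levels. Chaumont and
Doney (\cite{CD10}, Theorem 5) obtain related identities from the same
representation. Bertoin and Savov (\cite{BS}, Corollaries 1 and 2) use
Nagasawa's reversal theory instead, for ladder heights with finite mean.
Ivanovs \cite{Iv} treats continuous passage, for killed Markov additive
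processes, by splitting and reversal at last exit times.

Our argument is as follows. Sample $X$ on a finite grid. Cut the list of
increments at the last record before the passage above $x$, at that passage,
and at the maximum, so that it reads $ABCD$. The map
\[
ABCD\longmapsto CBAD
\]
is one-to-one, so it preserves the law of the increments. Read backwards,
$ABC$ approximates $\Xpos$, and $CBA$ approximates the path described above.
Only three cutting times have to be followed as the mesh goes to $0$.
Continuous passage is the case where $B$ vanishes in the limit.

Rearranging increments and passing to the limit is a well-established method:
see Le Gall \cite{LG} for a discrete approach to Williams' Brownian theorems,
Bertoin \cite{Be93}, and the ``3214'' transformation of Abramson and Pitman
\cite{AP}. The closest work is Section 5.1 of Angtuncio and Uribe Bravo
\cite{AU}. They permute the excursions of a walk under its maximum and take a
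limit, in order to describe a process with exchangeable increments after its
minimum. Our Lemma \ref{swap} rests on the same exchangeability. What we add is
the choice of three blocks depending on $x$, which yields the fixed-level
theorem directly.

The proof occupies Sections 2, 3 and 4.1, and uses no result proved in
\cite{Du}. Sections 4.2 and 4.3 are complements, in which we recover
Duquesne's two decompositions of the excursion above the infimum.

\section{Preliminary results.}

\subsection{Notation and assumptions.}

Paths are c\`adl\`ag functions on $[0,\infty)$, with $\w(s-)=0$ for $s\leq0$.
As in \cite{Du}, we write $\Delta\w(t)=\w(t)-\w(t-)$ and
\[
(\w\circ\theta_t)(s)=\w(t+s)-\w(t),\qquad
\widehat\w^{\,t}(s)=\w(t)-\w((t-s)-),\qquad
\widehat\w^{\,t-}=\widehat\w^{\,t}-\Delta\w(t).
\]
For $y>0$, the entrance times of a path into $(y,\infty)$ and $(-\infty,-y)$
are $\tau_y$ and $\tau_{-y}$. The L\'evy measure of $X$ is $\pi$. By
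\emph{duality} we mean the identity $\widehat X^t\law X_{\cdot\wedge t}$ for
fixed $t$. The following is in force throughout.

\medskip
\noindent{\bf Assumption (A):} $0$ is regular for $(0,\infty)$ and for
$(-\infty,0)$, and $X$ does not drift to $-\infty$.
\medskip

Then $S_\infty=\infty$ a.s. Moreover $X$ is not a compound Poisson process with
drift, so the law of $X_t$ has no atom for $t>0$ (\cite{Sa}, Theorem 27.4). Put
\[
m_t=\sup\{s\leq t:\ X_{s-}\vee X_s=S_t\}.
\]
We use the following classical consequence of regularity (Millar \cite{Mi}).

\medskip
\noindent{\bf (M)} {\it For each $t>0$, a.s., $m_t$ is the only $s\in[0,t]$
with $X_{s-}\vee X_s=S_t$, and $X$ is continuous at $m_t$.}
\medskip

The level $x>0$ is fixed until the end of Section 4.1, and $\tau$, $g$,
$\sigma$ are as in the introduction. We first record the two ways in which $x$
can be crossed.

\begin{lemma}\label{passage}
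Almost surely, $0<g\leq\tau<\infty$, $X$ is continuous at $g$, and one of the
following holds:
\begin{description}
\item[(C)] $X_\tau=x$, $g=\tau$, and $S_s<x$ for all $s<\tau$;
\item[(J)] $X_{\tau-}<X_g<x<X_\tau$, $g<\tau$, and $X_{s-}\vee X_s<X_g$ for all
$s\in[0,\tau)\setminus\{g\}$.
\end{description}
\end{lemma}

\dem{Proof}
For $s>0$, duality gives $\PP(X_s=S_s)=\PP(I_s=0)=0$. The expected number of
jump times $s$ with $X_{s-}=S_{s-}$ or $X_s=x$ is therefore
\[
\int_0^\infty ds\int\pi(dr)\,\PP(X_s=S_s\ \text{ or }\ X_s+r=x)=0,
\]
so there is no such jump. Let $T=\inf\{s:S_s\geq x\}$. If $X_T<x$, then
$X_{T-}=S_{T-}=x$, which has just been excluded. Hence $X_T\geq x$, and
$\tau=T$ by regularity and the strong Markov property. Thus $S_s<x$ for
$s<\tau$.

Now apply (M) at all rational times $q$. If $X_\tau=x$, then $X$ is continuous
at $\tau$, so $S_q\uparrow x$ as $q\uparrow\tau$. This forces $m_q\to\tau$, and
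(C) holds. If $X_\tau>x$, then $\tau$ is a jump time, so $X_{\tau-}<S_{\tau-}$.
Hence $\sup_{[q,\tau)}X<S_q$ for some rational $q<\tau$, and (J) holds with
$g=m_q$. In both cases $X_g=S_{\tau-}$, which is positive by regularity, so
$g>0$. \cqfd

\subsection{The process conditioned to stay positive.}

The law of $\Xpos$ is the limit, as $t\to\infty$, of the law of the part of $X$
that follows its infimum on $[0,t]$, shifted to start at $0$. This is the
definition adopted in \cite{CD05}. It agrees with the pathwise construction
adopted in \cite{Du}: by Bertoin \cite{Be93}, Theorem 3.1, that post-infimum
path is distributed as $\Xpos$ run up to time
$A^+_t=\int_0^t\un_{\{X_s>0\}}ds$.

By (M), the post-infimum path of $\widehat X^t$ is
\[
R^t:=\widehat X^{m_t}.
\]
So duality gives $(R^t_s)_{0\leq s<m_t}\law(\Xpos_s)_{0\leq s<A^+_t}$. Since
$S_\infty=\infty$, we have $m_t\to\infty$, and hence $A_t^+\to\infty$. We retain
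only two consequences, the second of which is inherited from $R^t$ through (M):
\begin{gather}
R^t\longrightarrow\Xpos\quad\text{in finite-dimensional distributions, as }
t\to\infty;\label{limit}\\
\text{a.s.,}\quad \Xpos_0=0\quad\text{and}\quad
\Xpos_{s-}\wedge\Xpos_s>0\ \text{ for all }s>0.\label{positive}
\end{gather}

\section{Reversion by blocks.}

Given times $0=t_0\leq t_1\leq\dots\leq t_k$, let $\rho(\w;t_1,\dots,t_k)$ be
the path obtained by reversing $\w$ on each of the successive intervals. Its
value at time $s$ is
\begin{equation}\label{rho}
\w(t_{i-1})+\w(t_i)-\w((t_{i-1}+t_i-s)-)\qquad\text{if }t_{i-1}\leq s<t_i,
\end{equation}
and $\w(t_k)$ if $s\geq t_k$. In particular $R^t=\rho(X;m_t)$. The first
theorem says that reversing $[0,m_t]$ in one block or in three gives the same
law. The second is its limit as $t\to\infty$.

\begin{theorem}\label{finite}
For every $t>0$ and every bounded measurable functional $F$,
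\[
\EE\big[F(\rho(X;m_t));\ S_t>x\big]
=\EE\big[F(\rho(X;g,\tau,m_t));\ S_t>x\big].
\]
\end{theorem}

\begin{theorem}\label{infinite}
Let $W$ be a copy of $\Xpos$ independent of $X$, and define
\begin{equation}\label{Z}
Z_s=\begin{cases}
X_g-X_{(g-s)-}, & 0\leq s<g,\\
X_\tau+X_g-X_{(g+\tau-s)-}, & g\leq s<\tau,\\
X_\tau+W_{s-\tau}, & s\geq\tau.
\end{cases}
\end{equation}
Then $Z\law\Xpos$.
\end{theorem}

We begin with finite sequences. Let $v=(v_1,\dots,v_n)$ be a word of real
numbers, with partial sums $s_0=0,s_1,\dots,s_n$. If no partial sum exceeds
$x$, set $\Phi(v)=v$. Otherwise let $j$ be the first index with $s_j>x$. Let $i$
and $k$ be the first indices at which $(s_0,\dots,s_{j-1})$ and
$(s_0,\dots,s_n)$, respectively, are maximal. Cut $v$ after positions
$i<j\leq k$, write $v=ABCD$, and set $\Phi(v)=CBAD$. The words $A$, $C$ and $D$
may be empty.

\begin{lemma}\label{swap}
If $v$ has i.i.d.\ letters, then $\Phi(v)\law v$.
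\end{lemma}

\dem{Proof}
Call a word a \emph{ladder step} if its total sum is positive and all its
earlier partial sums are nonpositive. Every word factors uniquely as
$E_1\cdots E_rD$, where the $E_l$ are ladder steps and $D$ has no positive
partial sum: the cuts are at the strict records of the partial sums. The
maximum is first reached at the end of $E_r$. If it exceeds $x$, then $B=E_l$ is
the first step, counting from the left, at which the accumulated sum exceeds
$x$, and
\begin{equation}\label{factor}
\Phi(v)=(E_{l+1}\cdots E_r)\,E_l\,(E_1\cdots E_{l-1})\,D .
\end{equation}
By uniqueness, this is the factorization of $\Phi(v)$. So $\Phi(v)$ has the same
maximum as $v$, and $E_l$ is its first ladder step, \emph{counting from the
right}, at which the accumulated sum of the steps exceeds $x$. Thus $\Phi(v)$
determines $A$, $B$, $C$ and $D$, and $\Phi$ is injective.

It follows that $\Phi$ permutes the finitely many rearrangements of any given
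word. Given the multiset of its letters, $v$ is uniform on these
rearrangements, and hence so is $\Phi(v)$. \cqfd

\dem{Proof of Theorem \ref{finite}}
Let $\delta=t/n$ and $X^n_s=X_{\delta\lfloor s/\delta\rfloor}$. Let $v$ be the
word of the $n$ increments of $X$ on the grid $\{0,\delta,\dots,t\}$, and let
$M_n$ be the maximum of $X$ on this grid. On $\{M_n>x\}$, put
$(g^n,\tau^n,m^n)=(i\delta,j\delta,k\delta)$.

The jumps of the step path $\rho(X^n;m^n)$, at times $0,\delta,2\delta,\dots$,
are the letters of $ABC$ read backwards. Those of $\rho(X^n;g^n,\tau^n,m^n)$ are
the letters of $CBA$ read backwards. By (\ref{factor}), $ABC$ and $CBA$ are the
parts of $v$ and $\Phi(v)$ up to their first maximum, and these maxima are
equal. Lemma \ref{swap} therefore gives
\begin{equation}\label{discrete}
\EE\big[F(\rho(X^n;m^n));\ M_n>x\big]
=\EE\big[F(\rho(X^n;g^n,\tau^n,m^n));\ M_n>x\big].
\end{equation}

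Let $n\to\infty$. We have $M_n\leq S_t$, and $M_n\to S_t$ by right-continuity,
so $\un_{\{M_n>x\}}\to\un_{\{S_t>x\}}$. Almost surely on $\{S_t>x\}$, the three
cutting times converge, together with the values of $X$ at these times:

\smallskip
\noindent - By right-continuity, $\tau^n\to\tau$ from the right, and so
$X_{\tau^n}\to X_\tau$.

\smallskip
\noindent - Since $X_{m^n}\to S_t=X_{m_t}$, every limit point $s$ of $(m^n)$
satisfies $X_{s-}\vee X_s=S_t$. So $m^n\to m_t$ by (M).

\smallskip
\noindent - The time $g^n$ maximizes $X$ over the grid points before $\tau^n$,
so $\liminf X_{g^n}\geq S_{\tau-}=X_g$. In case (C), this excludes limit points
of $(g^n)$ in $[0,\tau)$. In case (J), $\tau^n$ is eventually the first grid
point in $[\tau,t]$, so $g^n<\tau$, and the strict inequalities in (J) exclude
every limit point but $g$. In both cases $g^n\to g$, and $X_{g^n}\to X_g$ by
continuity at $g$.

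\smallskip
Formula (\ref{rho}) now shows that the two paths in (\ref{discrete}) converge to
those of the theorem at every time $s$ that is not a cutting time and whose
reflection $t_{i-1}+t_i-s$ is not a jump time of $X$. Only countably many $s$
are excluded. By Fubini's theorem, there is a deterministic dense set of times
at each of which the convergence holds a.s.\ on $\{S_t>x\}$. We may therefore
pass to the limit in (\ref{discrete}) when $F$ is a bounded continuous function
of the values at finitely many of these times. Such functionals determine a
finite measure on c\`adl\`ag paths. \cqfd

\dem{Proof of Theorem \ref{infinite}}
The process $X'=X\circ\theta_\tau$ is a copy of $X$ independent of
$(\tau,X_{\cdot\wedge\tau})$. Since $X_\tau=S_\tau$, we have
$m_t=\tau+m_{t-\tau}(X')$ on $\{\tau<t\}$. On this event, $S_t>x$ and
$\rho(X;g,\tau,m_t)$ is given by (\ref{Z}) with $R^{t-\tau}(X')$ in place of $W$.

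Let $t\to\infty$ in Theorem \ref{finite}, with $F$ a bounded continuous function
of finitely many values. Note that $\PP(\tau<t)\to1$. By (\ref{limit}), the left
side tends to $\EE[F(\Xpos)]$. By (\ref{limit}) applied to $X'$, conditionally
on $(\tau,X_{\cdot\wedge\tau})$, the right side tends to $\EE[F(Z)]$. \cqfd

\section{Applications.}

\subsection{The first Williams' decomposition.}

Put $Y=\Xpos\circ\theta_\sigma$. We shall see that $\sigma$ is finite and that
$Y$ reaches its infimum at a single time $\gamma$. Write
$\Yg=Y_{\cdot\wedge\gamma}$ and $\Yd=Y\circ\theta_\gamma$.

Let $d^*$ be the drift coefficient of the ascending ladder height process of
$X$. When $d^*>0$, the potential measure of this subordinator has a positive
continuous density $u^*$ on $(0,\infty)$, and $\PP(X_\tau=x)=d^*u^*(x)$
(\cite{Be}, Theorems III.5 and VI.19). This classical formula, also quoted in
\cite{Du}, only supplies the value of the probability in Theorem \ref{cont}.

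\begin{theorem}[Duquesne]\label{jump}
Suppose that $\pi((0,\infty))>0$.
\begin{description}
\item[(i)] The law of $\big(\widehat{\Xpos}^{\,\sigma},\Yg\big)$ given
$\Xpos_\sigma>x$ is the law of
\[
\Big(\Delta X_\tau+X_{\cdot\wedge g}\ ,\
\widehat X^{\tau-}_{\cdot\wedge(\tau-g)}\Big)
\qquad\text{given }X_\tau>x.
\]
\item[(ii)] Given $\Xpos_\sigma>x$, the path $\Yd$ is a copy of $\Xpos$
independent of $(\Xpos_{\cdot\wedge\sigma},\Yg)$.
\end{description}
\end{theorem}

\begin{theorem}[Duquesne]\label{cont}
Suppose that $d^*>0$.
\begin{description}
\item[(i)] We have $\PP(\Xpos_\sigma=x)=\PP(X_\tau=x)=d^*u^*(x)$. The law of
$\Xpos_{\cdot\wedge\sigma}$ given $\Xpos_\sigma=x$ is the law of
$\widehat X^\tau$ given $X_\tau=x$.
\item[(ii)] Given $\Xpos_\sigma=x$, the path $Y$ is a copy of $\Xpos$
independent of $\Xpos_{\cdot\wedge\sigma}$.
\end{description}
\end{theorem}

\noindent{\bf Remark.} The hypotheses on $\pi$ and $d^*$ serve only to give the
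conditioning events positive probability.

\dem{Proof of Theorems \ref{jump} and \ref{cont}}
By Theorem \ref{infinite}, we may compute $\sigma$, $Y$ and $\gamma$ on the path
$Z$. By (\ref{positive}), $Z_\tau=X_\tau$ and $Z_{s-}\wedge Z_s>X_\tau$ for all
$s>\tau$.

In case (C), it follows that
\[
\sigma=\tau,\qquad Z_\sigma=x,\qquad Z_{\cdot\wedge\sigma}=\widehat X^\tau,
\qquad Y=W,\qquad\gamma=0.
\]

In case (J), (\ref{Z}) gives $Z_{g-}=X_g<x$ and
$Z_g=X_g+\Delta X_\tau>X_\tau>x$. It also gives $Z_{s-}\wedge Z_s>X_\tau$ for
$g<s<\tau$. Hence $\sigma=g$, $Z_\sigma>x$ and $\gamma=\tau-g$. The three lines
of (\ref{Z}) now read
\[
\widehat Z^{\sigma}=\Delta X_\tau+X_{\cdot\wedge g},\qquad
\Yg=\widehat X^{\tau-}_{\cdot\wedge(\tau-g)},\qquad \Yd=W.
\]

Thus $\{Z_\sigma=x\}=\{X_\tau=x\}$ and $\{Z_\sigma>x\}=\{X_\tau>x\}$ a.s., and
both assertions (i) follow. These events and the pair
$(Z_{\cdot\wedge\sigma},\Yg)$ depend on $X$ alone, and $W$ is independent of
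$X$. This proves both assertions (ii). \cqfd

\subsection{Bismut's decomposition.}

The remaining two statements concern excursion measures, which we now
introduce. Let $L$ and $L^*$ be the local times of $X$ at its infimum and at
its supremum. Let $N$ and $N^*$ be the measures of the excursions of $X$ above
its infimum and under its supremum, started at $0$ and with their final jump
kept. The lifetime of a path is $\zeta$. Put
$\kappa(\alpha)=N(1-e^{-\alpha\zeta})$ and
$\kappa^*(\alpha)=N^*(1-e^{-\alpha\zeta})$. We normalize the local times by
$\kappa(1)\kappa^*(1)=1$, which agrees with \cite{Du}.

We use two standard tools (\cite{Be}, Chapters IV and VI). One is the
compensation formula for excursions. The other is the Markov property under
$N$: after a positive stopping time at which $\w=y>0$, the shifted path is a
copy of $X_{\cdot\wedge\tau_{-y}}$. All test functions and functionals below
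are nonnegative and measurable.

\begin{theorem}[Duquesne, Theorem 4.5]\label{bismut}
If $d^*>0$, then
\begin{multline*}
N\Big(\int_0^\zeta ds\,G(\w_{\cdot\wedge s})f(\w_s)D(\w\circ\theta_s)\Big)\\
=\int_0^\infty dx\,f(x)u^*(x)\,
\EE\big[G(\Xpos_{\cdot\wedge\sigma_x})\mid\Xpos_{\sigma_x}=x\big]\,
\EE\big[D(X_{\cdot\wedge\tau_{-x}})\big],
\end{multline*}
where $\sigma_x$ is the time $\sigma$ attached to the level $x$.
\end{theorem}

\dem{Proof}
The deduction from Theorem \ref{cont} is that of \cite{Du}. We include the
identities on which it relies, as they serve again in Section 4.3.

The ladder height $U^*_u=X_{L^{*-1}_u}$ is strictly increasing and
right-continuous. If $x=U^*_u$, then $\tau_x=L^{*-1}_u$ and $X_{\tau_x}=x$. If
$U^*_{u-}<x<U^*_u$, then $X_{\tau_x}>x$. The range of $U^*$ over $[0,u]$ has
Lebesgue measure $U^*_u-\sum_{v\leq u}\Delta U^*_v=d^*u$. Hence a.s., for every
function $\phi$,
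\begin{equation}\label{levels}
d^*\int_0^\infty dL^*_s\,\phi(s)
=\int_0^\infty dx\,\un_{\{X_{\tau_x}=x\}}\,\phi(\tau_x).
\end{equation}

Let $T$ be an independent exponential time of rate $\alpha$. Let $V$ and $V'$
be the pre-infimum and post-infimum parts of $X$ on $[0,T]$, so that
$V'\law R^T$. The set $\{X=I\}$ is Lebesgue-null, and the compensation formula
gives
\[
\EE[F(V)H(V')]=\EE\Big[\int_0^\infty dL_s\,e^{-\alpha s}F(X_{\cdot\wedge s})\Big]
\;N\Big(\int_0^\zeta ds\,\alpha e^{-\alpha s}H(\w_{\cdot\wedge s})\Big).
\]
Taking $H=1$, then $F=1$, we obtain
\begin{align}
\EE[F(V)]&=\kappa(\alpha)\,
\EE\Big[\int_0^\infty dL_s\,e^{-\alpha s}F(X_{\cdot\wedge s})\Big],\label{pre}\\
\EE[H(R^T)]&=\frac1{\kappa(\alpha)}\,
N\Big(\int_0^\zeta ds\,\alpha e^{-\alpha s}H(\w_{\cdot\wedge s})\Big).\label{post}
\end{align}
The analogue of (\ref{pre}) at the supremum shows that $\EE[H(R^T)]$ also equals
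$\kappa^*(\alpha)\EE[\int dL^*_s\,e^{-\alpha s}H(\widehat X^s)]$. Take $\alpha=1$,
replace $H$ by $e^\zeta H$, and use (\ref{levels}):
\[
N\Big(\int_0^\zeta ds\,H(\w_{\cdot\wedge s})\Big)
=\EE\Big[\int_0^\infty dL^*_s\,H(\widehat X^s)\Big]
=\int_0^\infty dx\,u^*(x)\,\EE\big[H(\widehat X^{\tau_x})\mid X_{\tau_x}=x\big].
\]
The result follows from Theorem \ref{cont} (i) and the Markov property under
$N$ at time $s$. \cqfd

\subsection{The second Williams' decomposition.}

Suppose that $X$ oscillates, so that $-X$ also satisfies (A). Let
$\Xneg=-(-X)^\uparrow$ be the process conditioned to stay negative. Let
$\overline g$ be the time at which an excursion reaches its maximum, and set
\[
h(y)=\EE\int_0^\infty dL_s\,\un_{\{X_s\geq-y\}},\qquad
h^*(y)=\EE\int_0^\infty dL^*_s\,\un_{\{X_s\leq y\}},\qquad
\Gamma_x=\{\tau_x<\infty,\ \w_{\tau_x}=x\}.
\]

\begin{theorem}[Duquesne, Theorem 4.10]\label{second}
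Suppose that $X$ oscillates and $d^*>0$.
\begin{description}
\item[(i)] $N(\w_{\overline g}\in dx)
=(d^*)^{-1}N(\Gamma_x)\,N^*(\tau_{-x}<\infty)\,dx$.
\item[(ii)] Given $\w_{\overline g}=x$, the paths $\w_{\cdot\wedge\overline g}$
and $\w\circ\theta_{\overline g}$ are independent. The first has the law of
$\Xpos_{\cdot\wedge\tau_x}$ given $\Xpos_{\tau_x}=x$. With respect to the law of
$\Xneg_{\cdot\wedge\tau_{-x}}$, the law of the second has density
\[
\big(h^*(-\Xneg_{\tau_{-x}})\,N^*(\tau_{-x}<\infty)\big)^{-1}.
\]
\end{description}
\end{theorem}

\dem{Proof}
As in \cite{Du}, the theorem follows from (\ref{split}) and (\ref{htransform})
below. We obtain the first by one application of the compensation formula, in
place of a dyadic approximation of the maximum.

Put $n_D(x)=N^*(D(\w_{\cdot\wedge\tau_{-x}});\ \tau_{-x}<\infty)$ and fix $a>0$.
Under $N$, on $\{\tau_a<\infty\}$, write $y=\w_{\tau_a}$ and
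$\w_{\tau_a+s}=y+X_{s\wedge\tau_{-y}}$, where $X$ is an independent copy of the
L\'evy process. Exactly one excursion of $X$ under its supremum starts at a time
$s<\tau_{-y}$ and goes below $-(y+X_s)$. Stopped when it does so, it is
$\w\circ\theta_{\overline g}$, and $\overline g=\tau_a+s$. The compensation
formula gives
\begin{multline*}
N\big(G(\w_{\cdot\wedge\overline g})D(\w\circ\theta_{\overline g});\
\tau_a<\infty\big)\\
=N\Big(\int_0^{\tau_{-y}}dL^*_s\,G(\w_{\cdot\wedge(\tau_a+s)})\,n_D(y+X_s);\
\tau_a<\infty\Big),
\end{multline*}
where $L^*$ and $\tau_{-y}$ refer to $X$. For $x>y$, the event $\Gamma_x$ occurs
exactly when $X_{\tau_{x-y}}=x-y$ and $\tau_{x-y}<\tau_{-y}$. For $a<x<y$ it does
not occur. So (\ref{levels}) turns the right side into an integral over the
levels $x>a$. Letting $a\downarrow0$, we get
\begin{equation}\label{split}
N\big(G(\w_{\cdot\wedge\overline g})D(\w\circ\theta_{\overline g})\big)
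=\frac1{d^*}\int_0^\infty dx\,N\big(G(\w_{\cdot\wedge\tau_x});\ \Gamma_x\big)\,
n_D(x).
\end{equation}
This proves (i) and the conditional independence.

Next let $G$ be bounded. By (\ref{post}) and the Markov property at $\tau_x$,
\[
\EE\big[G(R^T_{\cdot\wedge\tau_x});\ \tau_x(R^T)<m_T\big]
=N\big(G(\w_{\cdot\wedge\tau_x})\,e^{-\alpha\tau_x}\,h_\alpha(\w_{\tau_x});\
\tau_x<\infty\big),
\]
where $h_\alpha(y)=\PP(I_T\geq-y)/\kappa(\alpha)$. Let $\alpha\downarrow0$. By
(\ref{pre}), $h_\alpha$ increases to $h$. By Section 2.2, the left side equals
$\EE[G(\Xpos_{\cdot\wedge\tau_x});\ \tau_x(\Xpos)<A^+_T]$, and
$\tau_x(\Xpos)\leq\sigma_x<\infty$. Therefore
\begin{equation}\label{htransform}
\EE\big[G(\Xpos_{\cdot\wedge\tau_x})\big]
=N\big(G(\w_{\cdot\wedge\tau_x})\,h(\w_{\tau_x});\ \tau_x<\infty\big).
\end{equation}
On $\Gamma_x$ the weight is the constant $h(x)\in(0,\infty)$, which identifies
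the law of the first path in (\ref{split}). Formula (\ref{htransform}) for $-X$
identifies that of the second. \cqfd

\begin{thebibliography}{99}

\bibitem{AP} J. Abramson and J. Pitman. Concave majorants of random walks and
related Poisson processes. {\it Combin. Probab. Comput.}, 20:651--682, 2011.

\bibitem{AU} O. Angtuncio and G. Uribe Bravo. On the profile of trees with a
given degree sequence. arXiv:2008.12242, 2020.

\bibitem{Be91} J. Bertoin. Sur la d\'ecomposition de la trajectoire d'un
processus de L\'evy spectralement positif en son infimum. {\it Ann. Inst. H.
Poincar\'e Probab. Statist.}, 27:537--547, 1991.

\bibitem{Be93} J. Bertoin. Splitting at the infimum and excursions in half-lines
for random walks and L\'evy processes. {\it Stochastic Process. Appl.},
47:17--35, 1993.

\bibitem{Be} J. Bertoin. {\it L\'evy Processes}. Cambridge University Press,
1996.

\bibitem{BS} J. Bertoin and M. Savov. Some applications of duality for L\'evy
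processes in a half-line. {\it Bull. London Math. Soc.}, 43:97--110, 2011.
arXiv:0912.0131.

\bibitem{CD05} L. Chaumont and R. A. Doney. On L\'evy processes conditioned to
stay positive. {\it Electron. J. Probab.}, 10:948--961, 2005.

\bibitem{CD10} L. Chaumont and R. A. Doney. Invariance principles for local
times at the maximum of random walks and L\'evy processes. {\it Ann. Probab.},
38:1368--1389, 2010. arXiv:0903.3705.

\bibitem{Do} R. A. Doney. Tanaka's construction for random walks and L\'evy
processes. In {\it S\'eminaire de Probabilit\'es XXXVIII}, pages 1--4. Springer,
2005.

\bibitem{Du} T. Duquesne. Path decompositions for real L\'evy processes.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.}, 39:339--370, 2003.
arXiv:math/0509520.

\bibitem{Iv} J. Ivanovs. Splitting and time reversal for Markov additive
processes. {\it Stochastic Process. Appl.}, 127:2699--2724, 2017.
arXiv:1510.03580.

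\bibitem{LG} J.-F. Le Gall. Une approche \'el\'ementaire des th\'eor\`emes de
d\'ecomposition de Williams. In {\it S\'eminaire de Probabilit\'es XX}, pages
447--464. Springer, 1986.

\bibitem{Mi} P. W. Millar. Zero-one laws and the minimum of a Markov process.
{\it Trans. Amer. Math. Soc.}, 226:365--391, 1977.

\bibitem{Sa} K. Sato. {\it L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, 1999.

\bibitem{Ta} H. Tanaka. Time reversal of random walks in one dimension.
{\it Tokyo J. Math.}, 12:159--174, 1989.

\bibitem{Wi} D. Williams. Path decomposition and continuity of local time for
one-dimensional diffusions, I. {\it Proc. London Math. Soc.}, 28:738--768, 1974.

\end{thebibliography}

\end{document}
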